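\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand*{\R}{\mathbf R}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Flat arrangements and box-positivity]{Flat arrangements, root polytopes, and the limits of box-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a flat vector arrangement with Li--Postnikov polynomial $f_A$. K\'alm\'an, M\'esz\'aros, and Postnikov asked when $f_A$ is box-positive, that is, a non-negative combination of products of $q$-integers. We prove that this holds for all arrangements of rank $d$ and corank $b$ if and only if $d\le2$ or $b\le3$. For unimodular arrangements the condition becomes $d\le4$ or $b\le3$.

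We also show that $f_A$ is box-positive whenever the matroid of $A$ is series-parallel, and that no larger class of regular matroids, closed under minors and parallel extensions, has this property. The positive result applies to Alexander polynomials of special alternating links with a series-parallel Seifert graph.
\end{abstract}

\maketitle

\section{Introduction}

A finite list of vectors is called flat if it lies in an affine hyperplane that avoids the origin. Li and Postnikov \cite{lp} attached a palindromic polynomial $f_A$ to each such list $A$. It became relevant to knot theory when K\'alm\'an, M\'esz\'aros, and Postnikov \cite{kmp} showed that, up to the signs of its coefficients, the Alexander polynomial of any special alternating link is of this form. For those links Fox's trapezoidal conjecture \cite{fox} had been established by Hafner, M\'esz\'aros, and Vidinas \cite{hmv}, and it is natural to look for a structural reason that is valid for every flat arrangement.

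Two candidates are proposed in \cite{kmp}. One is log-concavity. The other is \emph{box-positivity}, which requires $f_A$ to be a non-negative combination of products
\[[n_1][n_2]\cdots[n_k],\qquad\text{where }[n]=1+t+\cdots+t^{n-1}.\]
The latter is proved in \cite[Theorem C]{kmp} for totally positive matrices whose last row consists of $1$'s. The introduction of that paper ends by asking whether $f_A$ is always trapezoidal, and when the two stronger properties hold. Gao and Yuan have since shown that $f_A$ is always trapezoidal \cite{gy1} and indeed always log-concave \cite{gy2}; see also Setiabrata \cite{set}. We take up the remaining property. Here the answer depends on the rank of $A$ and on its corank, that is, the number of vectors minus the rank.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $b\ge0$ be integers.
\begin{enumerate}
\item The polynomial $f_A$ is box-positive for every flat arrangement $A$ of rank $d$ and corank $b$ if and only if $d\le2$ or $b\le3$.
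\item It is box-positive for every unimodular flat arrangement of rank $d$ and corank $b$ if and only if $d\le4$ or $b\le3$. In all other cases there is a counterexample that comes from a bipartite graph.
\end{enumerate}
\end{thm}

Our graphs may have multiple edges. Instead of bounding the size of $A$, one may also restrict its matroid. Among regular matroids this leads to a single excluded minor.

\begin{thm}\label{thm:minor}
Let $\mathcal M$ be a class of regular matroids that is closed under minors and parallel extensions. Then $f_A$ is box-positive for every flat arrangement $A$ whose matroid belongs to $\mathcal M$ if and only if $M(K_4)\notin\mathcal M$.
\end{thm}

The arrangements in Theorem \ref{thm:minor} need not be unimodular. For both theorems, we first use regular triangulations to express $f_A$ through the volumes of the polytopes spanned by sublists of $A$. In the series-parallel case we decompose this volume function itself. In corank two the decisive estimate is Wirtinger's inequality. Here is the consequence for links.

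\begin{cor}\label{cor:links}
Let $L$ be the special alternating link associated to a connected plane bipartite graph with no $K_4$ minor. Then $\Delta_L(-t)$, suitably normalized, is a non-negative combination of the corresponding polynomials of connected sums of $(2,n)$ torus links, all of the same degree as $\Delta_L$.
\end{cor}

We do not decide whether box-positivity holds for all special alternating links or, more generally, for the unimodular arrangements that come from Eulerian digraphs. Neither do our results give new cases of Fox's conjecture.

Section \ref{sec:flat} contains the definitions and the volume formula. In Section \ref{sec:box} we introduce box decompositions and construct them for series-parallel matroids. Section \ref{sec:prep} deals with small corank and supplies three necessary conditions for box-positivity. The counterexamples, and with them the proofs of both theorems, are in Section \ref{sec:main}.

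\section{Flat arrangements}\label{sec:flat}

Here we review the polynomial $f_A$, following \cite[Section 3]{kmp}, and derive the identities with which we will compute it.

\subsection{Semi-activity}

Let $V$ be a $d$-dimensional real vector space with a volume form $\det$. A \emph{flat arrangement} of \emph{rank} $d$ is a finite list $A=(\mathbf a_e)_{e\in E}$ that spans $V$ and for which some linear form $h$ satisfies $h(\mathbf a_e)=1$ for all $e$. Repetitions are allowed. The \emph{corank} of $A$ is $b=|E|-d$. For a basis $B\subset E$ we write $|\det B|$ for the absolute value of the determinant of its vectors, and we call $A$ \emph{unimodular} if this is always $1$.

A vector $\rho\in\R^E$ is \emph{generic} if $\sum\lambda_e\rho_e\ne0$ for every non-zero dependence $\sum\lambda_e\mathbf a_e=0$ of minimal support. Given a basis $B$, let $\ell_B$ be the linear form with $\ell_B(\mathbf a_e)=\rho_e$ for all $e\in B$. An element $e\notin B$ is \emph{externally semi-active} if $\rho_e>\ell_B(\mathbf a_e)$. Equivalently, the dependence $\lambda$ supported in $B\cup\{e\}$ with $\lambda_e=1$ has positive scalar product with $\rho$. Let $\Ext(B)$ be the set of such elements.

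\begin{Def}[\cite{lp,kmp}]
For a generic $\rho$, we put $f_A(t)=\sum_B|\det B|\,t^{|\Ext(B)|}$, where $B$ runs over all bases.
\end{Def}

We will write $f_A(t)=c_0+c_1t+\cdots+c_bt^b$. The choice of $\rho$ does not matter \cite{lp}, as is also visible from Proposition \ref{pro:volume}. Replacing $\rho$ with $-\rho$ then shows that $c_k=c_{b-k}$.

\begin{Def}
A \emph{box} is a product $[n_1]\cdots[n_k]$, where the $n_i$ are positive integers. A polynomial of degree $b$ is \emph{box-positive} if it is a non-negative linear combination of boxes of degree $b$.
\end{Def}

\begin{rmk}
By inserting factors $[1]=1$, we may arrange that all boxes in the combination have the same $k$ and the same sum $n_1+\cdots+n_k$, as in \cite{kmp}. For a palindromic polynomial the condition on the degrees of the boxes is automatic. Indeed, the constant term is the total weight of all boxes, whereas the leading coefficient is the total weight of those of top degree.
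\end{rmk}

\subsection{Volumes}

For $S\subset E$, let $v(S)$ be $d!$ times the volume of the convex hull of the origin and the vectors $\mathbf a_e$, $e\in S$. Up to a constant factor this is the $(d-1)$-dimensional volume of $\conv\{\,\mathbf a_e\mid e\in S\,\}$. It vanishes unless $S$ spans $V$, and $v(B)=|\det B|$ for a basis. Let us define
\begin{equation}\label{eq:K}
K_A(\mathbf z)=\sum_{S\subset E}v(S)\prod_{e\in S}(1-z_e)\prod_{e\notin S}z_e.
\end{equation}
The next formula is close in spirit to the description of $f_A$ by $h$-polynomials of fibers in \cite{gy1}, and we do not claim it as new.

\begin{prop}\label{pro:volume}
We have $(1-t)^df_A(t)=K_A(t,\ldots,t)$. More generally, if $A'$ consists of $m_e\ge1$ copies of each $\mathbf a_e$, then $(1-t)^df_{A'}(t)$ is the value of $K_A$ at $z_e=t^{m_e}$.
\end{prop}

\begin{proof}
Suppose that $S$ spans $V$ and lift each $\mathbf a_e$, $e\in S$, to the height $\rho_e$. Since $\rho$ is generic, the upper boundary of the lifted polytope projects to a triangulation of $\conv\{\,\mathbf a_e\mid e\in S\,\}$, cf.\ \cite{drs}. A basis $B\subset S$ spans one of its maximal simplices exactly when $\rho_e<\ell_B(\mathbf a_e)$ for all $e\in S\setminus B$. Therefore
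\[v(S)=\sum_{B\,:\,B\subset S\subset E\setminus\Ext(B)}|\det B|,\]
and this remains true if $S$ does not span. We substitute in \eqref{eq:K} and sum over $S$ first, to find
\[K_A(\mathbf z)=\sum_B|\det B|\prod_{e\in B}(1-z_e)\prod_{e\in\Ext(B)}z_e.\]
The first claim follows. As to the second, the volume of a sublist of $A'$ depends only on which vectors it contains at least once. Among the copies of $\mathbf a_e$, the empty choice has weight $t^{m_e}$ and the other choices have total weight $1-t^{m_e}$.
\end{proof}

Let $A\setminus e$ be the list obtained by deleting $\mathbf a_e$. If it does not span $V$, we put $f_{A\setminus e}=0$. The identity \eqref{eq:mcmullen} below is an analogue of McMullen's formula for $h$-vectors of vertex links \cite{mcm}.

\begin{lemma}\label{lem:rules}
For every flat arrangement $A$ we have
\begin{equation}\label{eq:mcmullen}
\sum_{e\in E}f_{A\setminus e}(t)=\sum_{k=0}^{b-1}\big((b-k)c_k+(k+1)c_{k+1}\big)t^k.
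\end{equation}
Furthermore,
\begin{equation}\label{eq:first}
c_0=v(E),\qquad c_1=\sum_{e\in E}v(E\setminus\{e\})-b\,c_0,\qquad f_A(1)=\sum_B|\det B|.
\end{equation}
If $A_m$ is obtained from $A$ by using $m\ge1$ copies of one vector $\mathbf a_e$, then
\begin{equation}\label{eq:repeat}
f_{A_m}=[m]\,f_A-t\,[m-1]\,f_{A\setminus e},\qquad\text{where }[0]=0.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{pro:volume},
\[\sum_kc_kx^{b-k}y^k=\sum_{S\text{ spanning}}v(S)(x-y)^{|S|-d}y^{|E\setminus S|}.\]
Apply $\partial/\partial x+\partial/\partial y$. This operator annihilates $x-y$, so on the right it produces one term for each pair $(S,e)$ with $e\notin S$. Putting $x=1$ and $y=t$ gives \eqref{eq:mcmullen}. The three formulas in \eqref{eq:first} come from Proposition \ref{pro:volume} at $t=0$, from the constant term of \eqref{eq:mcmullen}, and from the definition, respectively.

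Finally, set all variables of $K_A$ other than $z_e$ equal to $t$. The result is an affine function of $z_e$. Its values at $t$, $1$, and $t^m$ are $(1-t)^d$ times $f_A$, $f_{A\setminus e}$, and $f_{A_m}$. Thus \eqref{eq:repeat} follows from $[m]-t[m-1]=1$ and $[m]\cdot t-t[m-1]\cdot1=t^m$.
\end{proof}

\section{Box decompositions}\label{sec:box}

Box-positivity does not lend itself to induction directly, so we work with a stronger property of the volume function. For a partition $\pi$ of $E$ and $S\subset E$, let $\chi_\pi(S)$ be $1$ if $S$ meets every block of $\pi$, and let it be $0$ otherwise.

\begin{Def}
A \emph{box decomposition} of a flat arrangement of rank $d$ is an identity $v=\sum_\pi\gamma_\pi\chi_\pi$, where $\pi$ runs over the partitions of $E$ into $d$ blocks and $\gamma_\pi\ge0$.
\end{Def}

If we replace $v$ with $\chi_\pi$ in \eqref{eq:K}, we obtain $\prod_{X\in\pi}\big(1-\prod_{e\in X}z_e\big)$. Hence by Proposition \ref{pro:volume} a box decomposition yields
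\begin{equation}\label{eq:boxes}
f_A=\sum_\pi\gamma_\pi\prod_{X\in\pi}\big[\,|X|\,\big],
\end{equation}
so that $f_A$ is box-positive.

\begin{ex}
Let $A$ consist of the vertices $1,2,3,4$ of a square, in cyclic order, with each triangle of volume $1$. Then $v=\chi_{12|3|4}+\chi_{1|2|34}$. If the vertices are taken with multiplicities $m_1,\ldots,m_4$, the resulting polynomial is $[m_1+m_2][m_3][m_4]+[m_1][m_2][m_3+m_4]$.
\end{ex}

\begin{lemma}\label{lem:ranktwo}
Flat arrangements of rank at most two have box decompositions.
\end{lemma}

\begin{proof}
In rank one, $v$ is constant on non-empty sets. In rank two the vectors are points $x_1\le\cdots\le x_N$ of a line, and in a suitable coordinate $v(S)$ is the length of the interval spanned by $S$. Thus $v=\sum_i(x_{i+1}-x_i)\chi_{\pi_i}$, where $\pi_i$ separates the first $i$ points from the others.
\end{proof}

A matroid is \emph{series-parallel} if it is binary and has no $M(K_4)$ minor. This class is closed under minors. Each of its non-empty members has a loop, a coloop, a two-element circuit, or a two-element cocircuit \cite{bry,ox}.

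\begin{thm}\label{thm:sp}
Every flat arrangement whose matroid is series-parallel has a box decomposition.
\end{thm}

\begin{proof}
We use induction on $|E|$. By Lemma \ref{lem:ranktwo} we may assume that $d\ge3$. A flat arrangement has no loops, and the two vectors of a two-element circuit $\{e,f\}$ are equal. In the latter situation we take a decomposition of $A\setminus f$ and add $f$ to the block of $e$ in each partition. If $e$ is a coloop, then $v(S)$ vanishes for $e\notin S$, and otherwise it is a fixed positive multiple of the lower-dimensional volume of $S\setminus\{e\}$. So it suffices to add the block $\{e\}$ to each partition.

It remains to treat a cocircuit $\{e,f\}$ with $\mathbf a_e\ne\mathbf a_f$. The vectors indexed by $E_0=E\setminus\{e,f\}$ form a flat arrangement $A_0$ that spans a hyperplane $W=\ker\varphi$. Put $\alpha=\varphi(\mathbf a_e)$ and $\beta=\varphi(\mathbf a_f)$. These are non-zero, and after possibly exchanging $e$ with $f$ or $\varphi$ with $-\varphi$ we have $\alpha\ge|\beta|$. We equip $W$ with the volume form for which $|\det(\mathbf u,\mathbf w_1,\ldots,\mathbf w_{d-1})|=|\varphi(\mathbf u)|\cdot|\det(\mathbf w_1,\ldots,\mathbf w_{d-1})|$ whenever the $\mathbf w_i$ are in $W$.

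Assume first that $\alpha\ne\beta$. The line through $\mathbf a_e$ and $\mathbf a_f$ then meets $W$ at
\[\mathbf p=\frac{\alpha\mathbf a_f-\beta\mathbf a_e}{\alpha-\beta},\]
and $h(\mathbf p)=1$. Let $A_1$ be the flat arrangement in $W$ obtained by adding $\mathbf p$ to $A_0$. The matroid of $A_0$ is a deletion of that of $A$, and the matroid of $A_1$ is the contraction by $e$. Thus both have box decompositions. For $T\subset E_0$ let $v_0(T)$ and $v_1(T)$ be the volumes, in $W$, of $T$ and of $T$ together with $\mathbf p$. Clearly
\[v(T)=0,\qquad v(T\cup\{e\})=\alpha\,v_0(T),\qquad v(T\cup\{f\})=|\beta|\,v_0(T).\]

We define three functions of $S\subset E$ by the following table, in which $T=S\cap E_0$.
\[
\begin{array}{c|cccc}
S\cap\{e,f\}&\varnothing&\{e\}&\{f\}&\{e,f\}\\ \hline
u_e(S)&0&v_0(T)&0&v_1(T)\\
u_f(S)&0&0&v_0(T)&v_1(T)\\
u(S)&0&v_0(T)&v_0(T)&v_0(T)
\end{array}
\]
Each of them is a non-negative combination of the $\chi_\pi$. For $u_e$, take the decomposition of $A_1$, write $f$ in place of $\mathbf p$, and add the block $\{e\}$. The case of $u_f$ is symmetric. For $u$, take the decomposition of $A_0$ and add the block $\{e,f\}$. Hence it is enough to express $v$ through these three with non-negative coefficients. Let $C$ be the convex hull of the vectors indexed by $T$. As $d\ge3$, all volumes vanish when $T$ is empty, so we assume that it is not.

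If $\beta<0$, then $\mathbf p$ lies between $\mathbf a_e$ and $\mathbf a_f$. The hyperplane $W$ cuts $\conv(C,\mathbf a_e,\mathbf a_f)$ into two pyramids over $\conv(C,\mathbf p)$. Therefore $v(T\cup\{e,f\})=(\alpha+|\beta|)v_1(T)$, and
\[v=\alpha\,u_e+|\beta|\,u_f.\]

If $0<\beta<\alpha$, then $\mathbf a_f$ lies between $\mathbf a_e$ and $\mathbf p$. The polytopes $\conv(C,\mathbf a_e,\mathbf a_f)$ and $\conv(C,\mathbf a_f,\mathbf p)$ have union $\conv(C,\mathbf a_e,\mathbf p)$. We claim that their intersection is $\conv(C,\mathbf a_f)$. A common point that is not in $C$ has two representations as a convex combination of a point of $C$ and a point of the segment from $\mathbf a_e$ to $\mathbf p$, with $\mathbf a_f$ weakly between the two points of the segment. A suitable weighted average of the two representations uses $\mathbf a_f$ itself, which proves the claim. Inclusion-exclusion now gives
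\[\alpha\,v_1(T)=v(T\cup\{e,f\})+\beta\,v_1(T)-\beta\,v_0(T),\]
that is,
\[v=(\alpha-\beta)\,u_e+\beta\,u.\]

Finally, let $\alpha=\beta$. Since $\mathbf a_e\ne\mathbf a_f$, there are linear forms $h'$ arbitrarily close to $h$ with $h'(\mathbf a_e)\ne h'(\mathbf a_f)$. The vectors $\mathbf a_g/h'(\mathbf a_g)$, $g\in E$, form a flat arrangement with the same matroid, and it falls under the previous case. Its volume function tends to $v$ as $h'\to h$. The cone generated by the finitely many functions $\chi_\pi$ is closed, so it contains $v$.
\end{proof}

\section{Preparatory results}\label{sec:prep}

We need two more sufficient conditions for box-positivity, and some necessary ones. We begin with unimodular arrangements of small rank.

\begin{lemma}\label{lem:rankfour}
The matroid of a unimodular flat arrangement of rank at most four is series-parallel.
\end{lemma}

\begin{proof}
In the coordinates given by one of its bases, the arrangement is a totally unimodular matrix whose columns have sum $1$. Reduction modulo $2$ preserves the matroid, which is therefore represented by vectors of odd weight in $\mathbf F_2^4$. There are eight such vectors, and any seven of them form the dual of the Fano matroid, which is not representable over $\R$ \cite{ox}. Hence the simplification of our matroid has at most six elements. It could only have an $M(K_4)$ minor by being isomorphic to $M(K_4)$. That is impossible because three vectors of odd weight never sum to zero.
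\end{proof}

In the next proof Wirtinger's inequality plays the same role as in the classical proof, by support functions, of the planar isoperimetric inequality.

\begin{lemma}\label{lem:wirtinger}
If the flat arrangement $A$ has corank two, then $f_A(-1)\ge0$.
\end{lemma}

\begin{proof}
Let $(\mathbf g_e)_{e\in E}$ be a Gale transform of $A$. That is, $\mathbf g_e\in\R^2$ and the dependences of $A$ are the vectors $(\mathbf u\cdot\mathbf g_e)_{e\in E}$ for $\mathbf u\in\R^2$. By flatness the entries of each dependence sum to zero, so $\sum\mathbf g_e=0$. The set $B=E\setminus\{i,j\}$ is a basis exactly when $\mathbf g_i$ and $\mathbf g_j$ are independent, and then $|\det B|=\kappa\,|\det(\mathbf g_i,\mathbf g_j)|$ for a constant $\kappa>0$.

Put $\mathbf r=\sum\rho_e\mathbf g_e$, and for $B$ as above write $\mathbf r=x_i\mathbf g_i+x_j\mathbf g_j$. The dependence supported in $B\cup\{i\}$ with $i$'th entry $1$ is given by the vector $\mathbf u$ with $\mathbf u\cdot\mathbf g_i=1$ and $\mathbf u\cdot\mathbf g_j=0$. Its scalar product with $\rho$ is $\mathbf u\cdot\mathbf r=x_i$. Therefore $x_i$ and $x_j$ are non-zero and $(-1)^{|\Ext(B)|}$ is the sign of $x_ix_j$. In particular, $\mathbf r$ is not a multiple of any $\mathbf g_e$.

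Choose coordinates so that $\mathbf r=(1,0)$. List the non-zero Gale vectors as $\mathbf g_j=l_j(\cos\theta_j,\sin\theta_j)$, where $0<\theta_1\le\cdots\le\theta_n<\pi$ and the $l_j$ may have either sign. For $\theta_i<\theta_j$ we have
\[x_il_i=\frac{\sin\theta_j}{\sin(\theta_j-\theta_i)}>0\qquad\text{and}\qquad x_jl_j=-\frac{\sin\theta_i}{\sin(\theta_j-\theta_i)}<0,\]
so $x_ix_j$ and $l_il_j$ have opposite signs. It follows that
\[f_A(-1)=-\kappa\sum_{i<j}l_il_j\sin(\theta_j-\theta_i)=-\kappa\sum_jl_jw(\theta_j),\]
where $w(\theta)=\sum_{i\,:\,\theta_i<\theta}l_i\sin(\theta-\theta_i)$. The function $w$ is continuous on $[0,\pi]$. It vanishes at $0$, and also at $\pi$ because $\sum\mathbf g_j=0$. It satisfies $w''=-w$ away from the $\theta_j$, and each index $j$ contributes a jump of $l_j$ to $w'$ at $\theta_j$. Integration by parts gives
\[f_A(-1)=\kappa\int_0^\pi\big(w'(\theta)^2-w(\theta)^2\big)\,d\theta.\]
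This is non-negative by Wirtinger's inequality for functions that vanish at both ends of $[0,\pi]$.
\end{proof}

\begin{prop}\label{pro:corank}
If $b\le3$, then $f_A$ is box-positive.
\end{prop}

\begin{proof}
For $b\le1$ we have $f_A=c_0[b+1]$. For $b=2$ and $b=3$, respectively,
\[f_A=(2c_0-c_1)[3]+(c_1-c_0)[2]^2\quad\text{and}\quad f_A=\frac{3c_0-c_1}2[4]+\frac{c_1-c_0}2[2]^3.\]
So we have to check that $c_0\le c_1\le b\,c_0$.

The first inequality is contained in \cite{gy1}, and it can be seen directly as follows. For a relative interior point $\mathbf x$ of $\conv A$, the non-negative solutions of $\sum\lambda_e\mathbf a_e=\mathbf x$ form a $b$-dimensional polytope. That has at least $b+1$ facets, hence $\mathbf x\in\conv(A\setminus e)$ for at least $b+1$ elements $e$. By integration $\sum_ev(E\setminus\{e\})\ge(b+1)v(E)$, and \eqref{eq:first} gives $c_1\ge c_0$.

As to the second, for $b=2$ we have $2c_0-c_1=f_A(-1)$, while for $b=3$ the identity \eqref{eq:mcmullen} gives $2(3c_0-c_1)=\sum_ef_{A\setminus e}(-1)$. Both quantities are non-negative by Lemma \ref{lem:wirtinger}.
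\end{proof}

Each of our three counterexamples will fail one of the following tests.

\begin{lemma}\label{lem:tests}
Let $f=c_0+c_1t+\cdots+c_bt^b$ be box-positive of degree $b$.
\begin{enumerate}
\item\label{test:sign} We have $f(t)>0$ for $-1<t<0$.
\item\label{test:second} If $b\ge4$, then $c_2\ge2c_1-2c_0$.
\item\label{test:plateau} If $b\ge10$ and $c_3=c_4$, then $c_1-c_0\ge c_2-c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{test:sign} holds because $[n]=(1-t^n)/(1-t)$ is positive on the interval.

For \eqref{test:second} it suffices to consider one box. Suppose that it has $k$ factors other than $[1]$, of which $j$ equal $[2]$. Then $c_0=1$, $c_1=k$, and $c_2=\binom{k+1}2-j$, so that
\[c_2-2c_1+2c_0=\binom{k-1}2+1-j.\]
If $k\ge4$ then $\binom{k-1}2+1\ge k\ge j$. If $k\le3$, then $b\ge4$ forces $j\le k-1\le\binom{k-1}2+1$.

For \eqref{test:plateau} we use the Clebsch--Gordan rule
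\[[m][n]=\sum_{i=0}^{\min\{m,n\}-1}t^i\,[m+n-1-2i].\]
It implies that any box of degree $r$ is of the form $\sum_{0\le i\le r/2}g_it^i[r+1-2i]$ with $g_0=1$ and all $g_i\ge0$. Here $g_i$ is the difference between the coefficients of $t^i$ and $t^{i-1}$. It also implies that $g_4\ge1$ for a product of two boxes of degree at least four each. Since $c_3=c_4$, every box that occurs in $f$ with positive weight has $g_4=0$, so none of them is such a product.

Consider one of these boxes. If all its factors had degree at most three, then some of them would have total degree $4$, $5$, or $6$, and the others would have total degree at least four. So there is a factor $[n]$ of degree at least four. The product $R$ of the remaining factors must then have degree at most three, whence $n\ge8$. From $(1-t)[n]R=(1-t^n)R$ we see that $g_1$ and $g_2$ are the coefficients of $t$ and $t^2$ in $R$. As $R$ is palindromic, unimodal, and of degree at most three, we get $g_1\ge g_2$. Summing over the boxes completes the proof.
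\end{proof}

\section{The main results}\label{sec:main}

We first describe the counterexamples. The first and the last one consist of points in the plane of a triangle $PQR$, regarded as vectors in $\R^3$, with $v$ normalized so that the triangle has area $12$. We denote the centroid by $O$.

\begin{ex}\label{ex:fano}
Let $A_m$ consist of the three vertices, the three midpoints of the sides, and $m$ copies of $O$. It has rank $3$ and corank $m+3$. Its convex hull has area $12$. This drops to $9$ when a vertex is deleted, and it is not affected by the deletion of any other single element. By \eqref{eq:first}, both $A_0$ and $A_1$ have $c_0=12$ and $c_1=27$. Thus
\[f_{A_0}=12+27t+27t^2+12t^3=12[4]+15t[2].\]
The non-degenerate triangles of $A_1$ that use $O$ are three of area $4$, six of area $2$, and three of area $1$. Hence $f_{A_1}(1)=78+27=105$, which determines the middle coefficient:
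\[f_{A_1}=12+27t+27t^2+27t^3+12t^4=12[5]+15t[3].\]
Now \eqref{eq:repeat} and the identity $[m][n+1]-t[m-1][n]=[m+n]$ give
\[f_{A_m}=12[m+4]+15t[m+2].\]
For every $m\ge1$ we have $c_2=27<30=2c_1-2c_0$. By Lemma \ref{lem:tests}\eqref{test:second}, $f_{A_m}$ is not box-positive.
\end{ex}

To each edge of a connected bipartite graph $G$ we associate the sum of the unit vectors of its two endpoints. These vectors are the vertices of the \emph{root polytope} of $G$. Within their span they form a flat arrangement whose bases are the spanning trees, and it is unimodular for a suitable volume form \cite[Lemma 12.5]{post}. We denote its polynomial by $f_G$.

\begin{ex}\label{ex:k33}
The graph $G=K_{3,3}$ has rank $5$, corank $4$, and $81$ spanning trees. Its root polytope is the product of two triangles, of normalized volume $\binom42=6$. For an edge $e$, the sum of the coordinates that belong to the two endpoints of $e$ is $2$ at the corresponding vertex of the polytope, $1$ at its four neighbors, and $0$ at the other vertices. So the deletion of $e$ cuts off a single simplex and leaves volume $5$. Using \eqref{eq:first}, and then \eqref{eq:mcmullen} together with the symmetry of $G$, we obtain
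\[f_G=6+21t+27t^2+21t^3+6t^4\quad\text{and}\quad f_{G\setminus e}=(1+t)(5+8t+5t^2).\]
Let $G_m$ be the result of replacing $e$ with $m\ge1$ parallel edges, so that its corank is $m+3$. If $m$ is odd, then \eqref{eq:repeat} gives $f_{G_m}(-1)=-3$. If $m$ is even, then $f_{G_m}/(1+t)$ is a polynomial whose value at $-1$ is $2-3m/2<0$. Either way $f_{G_m}$ is negative just to the right of $-1$. By Lemma \ref{lem:tests}\eqref{test:sign} it is not box-positive.
\end{ex}

\begin{ex}\label{ex:k4}
Let $M$ and $N$ be the midpoints of $PQ$ and $PR$. The collinear triples among $P,Q,R,M,N,O$ are $PMQ$, $PNR$, $QON$, and $ROM$, so these six points represent $M(K_4)$. Let $A$ consist of one copy of each of $P,Q,R$, two copies of each of $M,N$, and six copies of $O$. Its corank is $10$.

By Proposition \ref{pro:volume}, in order to find $(1-t)^3f_A$ modulo $t^6$, we may put $z_O=0$ in the polynomial \eqref{eq:K} of the six points. Only sets $S$ that contain $O$ contribute. The convex hull of such a set is tiled by the triangles $OXY$, where $X$ and $Y$ are consecutive points of $S$ along its boundary. A non-degenerate triangle $OXY$ occurs exactly when $X,Y\in S$ and $S$ contains no \emph{obstacle}, meaning a point that is interior to the segment $XY$ or strictly separated from $O$ by the line $XY$. The data are as follows.
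\[
\begin{array}{c|ccccc}
XY&PM,\ MQ,\ PN,\ NR&PQ&PR&QR&MN\\ \hline
\text{area of }OXY&2&4&4&4&1\\
\text{obstacle}&\text{none}&M&N&\text{none}&P
\end{array}
\]
Each pair contributes its area times $(1-z_X)(1-z_Y)$, multiplied by the variable of its obstacle if it has one. With $z_P=z_Q=z_R=t$ and $z_M=z_N=t^2$, division by $(1-t)^2$ gives
\[(1-t)f_A\equiv8(1+t)+8t^2+4+t(1+t)^2=12+9t+10t^2+t^3\pmod{t^6}.\]
Hence $c_3=c_4$, whereas $c_1-c_0=9<10=c_2-c_1$. By Lemma \ref{lem:tests}\eqref{test:plateau}, $f_A$ is not box-positive.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Box-positivity holds for $b\le3$ by Proposition \ref{pro:corank}, and for $d\le2$ by Lemma \ref{lem:ranktwo} and \eqref{eq:boxes}. For unimodular arrangements with $d\le4$ it follows from Lemma \ref{lem:rankfour} and Theorem \ref{thm:sp}.

Conversely, Example \ref{ex:fano} provides a counterexample of rank $3$ for every $b\ge4$, and Example \ref{ex:k33} provides a bipartite one of rank $5$ for every $b\ge4$. Adding a coloop raises the rank by one, preserves the corank, and multiplies $f_A$ by a positive constant. For a bipartite graph this can be done by attaching a pendant edge. All remaining pairs $(d,b)$ are reached in this way.
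\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
If $M(K_4)\notin\mathcal M$, then the members of $\mathcal M$ are binary and have no $M(K_4)$ minor, so Theorem \ref{thm:sp} and \eqref{eq:boxes} apply. If $M(K_4)\in\mathcal M$, then $\mathcal M$ contains the matroid of the arrangement in Example \ref{ex:k4}.
\end{proof}

The failure of box-positivity is not an effect of repeated or collinear points. In particular, total positivity cannot be weakened to general position in \cite[Theorem~C]{kmp}.

\begin{cor}
For every $n\ge7$ there is a non-empty open set of configurations of $n$ points in the plane, no three of them collinear, whose polynomials are not box-positive.
\end{cor}

\begin{proof}
By Proposition \ref{pro:volume} the coefficients of $f_A$ depend continuously on the points. Hence the strict inequality $c_2<2c_1-2c_0$ of Example \ref{ex:fano} survives small perturbations of $A_{n-6}$.
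\end{proof}

We close with the application to links.

\begin{proof}[Proof of Corollary \ref{cor:links}]
If $L$ is associated to the connected plane bipartite graph $G$, then $\Delta_L(-t)$ agrees with $f_G(t)$ up to a factor $\pm t^k$ \cite{kmp}. When $G$ has no $K_4$ minor its matroid is series-parallel, so $f_G$ is box-positive by Theorem \ref{thm:sp}. In the same normalization the $(2,n)$ torus link has the polynomial $[n]$, and the Alexander polynomial is multiplicative under connected sum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bry} T.\ Brylawski, \emph{A combinatorial model for series-parallel networks}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{154} (1971), 1--22.

\bibitem{drs} J.\ A.\ De Loera, J.\ Rambau, and F.\ Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem{fox} R.\ H.\ Fox, \emph{Some problems in knot theory}, in: Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 168--176.

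\bibitem{gy1} Y.\ Gao and T.\ Yuan, \emph{Trapezoidality of flat arrangement polynomials}, arXiv:2608.21855.

\bibitem{gy2} Y.\ Gao and T.\ Yuan, \emph{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651.

\bibitem{hmv} E.\ S.\ Hafner, K.\ M\'esz\'aros, and A.\ Vidinas, \emph{Log-concavity of the Alexander polynomial}, Int.\ Math.\ Res.\ Not.\ (2024).

\bibitem{kmp} T.\ K\'alm\'an, K.\ M\'esz\'aros, and A.\ Postnikov, \emph{Trapezodial property of the generalized Alexander polynomial}, arXiv:2504.20967.

\bibitem{lp} N.\ Li and A.\ Postnikov, \emph{Slicing zonotopes}, unpublished; see \cite[Section 3]{kmp}.

\bibitem{mcm} P.\ McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem{ox} J.\ Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem{post} A.\ Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int.\ Math.\ Res.\ Not.\ (2009), 1026--1106.

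\bibitem{set} L.\ Setiabrata, \emph{Generalized Alexander polynomials via Gr\"obner geometry}, arXiv:2611.39055.

\end{thebibliography}

\end{document}
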